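\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\mix}[2]{L^{#1}_tL^{#2}_x}
\newcommand{\rmix}[2]{L^{#1}_tL^{#2}_r}

\begin{document}
\title[Strichartz estimates in spherical coordinates]{A short proof of the Strichartz estimates in spherical coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B37, 35Q40}
\keywords{Dispersive equations, Strichartz estimates, angular regularity.}

\begin{abstract}
We give a short proof of the theorem of Cho and Lee on Strichartz estimates with angular regularity for radial dispersion relations. The proof covers their whole range of exponents and uses no large order asymptotics of Bessel functions. It also lowers the angular regularity to the optimal value, as conjectured by Schippa.
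\end{abstract}

\maketitle

\section{Introduction}

We are concerned with space-time bounds for the solution of
\begin{equation}\label{eqn}
iu_t-\omega(|\nabla|)u=0\ \text{ in }\R^{1+n},\qquad u(0)=\varphi,\qquad n\ge2,
\end{equation}
that is, for $\widehat u(t,\xi)=e^{-it\omega(|\xi|)}\widehat\varphi(\xi)$, where $\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\,dx$. The symbols $\omega(\rho)=\rho^a$, $0<a\ne1$, and $\omega(\rho)=\sqrt{1+\rho^2}$ give the Schr\"odinger type and Klein--Gordon equations.

For these equations the classical estimates of $\|u\|_{\mix qp}$ by a Sobolev norm of $\varphi$ \cite{str,kt} are confined to $\frac2q+\frac np\le\frac n2$. Radial data admit a larger range \cite{sh,guwa,ke,cl}. General data do so as well, provided that they have some regularity in the angular variable; see \cite{ster,cgl} for the wave equation and \cite{jwy} for $\omega(\rho)=\rho^a$. To measure this regularity, let $\Delta_\s$ be the Laplace--Beltrami operator of $S^{n-1}$ and put
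\[
D_\s=(1-\Delta_\s)^{1/2},\qquad \|f\|_{\dot H^s_rH^\al_\s}=\big\||\nabla|^sD_\s^\al f\big\|_{L^2(\R^n)}.
\]

Following \cite{cox,cl}, we work with real $\omega\in C^\infty(0,\infty)$ subject to
\begin{align}
\tag{$i$}\label{c1} &\omega'>0,\text{ and }\omega''\text{ does not vanish},\\
\tag{$ii$}\label{c2} &|\omega^{(j)}(\rho_1)|\sim|\omega^{(j)}(\rho_2)|\quad\text{for }0<\rho_1<\rho_2<2\rho_1,\ \ j=1,2,\\
\tag{$iii$}\label{c3} &\rho|\omega^{(j+1)}(\rho)|\lesssim|\omega^{(j)}(\rho)|\quad\text{for }\rho>0,\ \ 1\le j\le[\tfrac n2]+1.
\end{align}
Let $\mathcal D_\omega^{s_1,s_2}$ be the operator with multiplier $(\omega'(|\xi|)/|\xi|)^{s_1}|\omega''(|\xi|)|^{s_2}$. The estimate in question is
\begin{equation}\label{main}
\|u\|_{\mix qp}\lesssim\|\mathcal D_\omega^{s_1,s_2}\varphi\|_{\dot H^s_rH^\al_\s},
\end{equation}
where, here and below,
\begin{equation}\label{exps}
\de=\frac12-\frac1p,\qquad s_1=\frac\de2-\frac1q,\qquad s_2=-\frac\de2,\qquad s=n\de-\frac2q.
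\end{equation}
We also write
\[
\al_0=\frac np+\frac2q-\frac n2=\frac2q-n\de .
\]
Cho, Ozawa and Xia \cite{cox} proved \eqref{main} with $\al=0$ in the classical range. Cho and Lee \cite{cl} showed that $\frac1q\le\frac{2n-1}2\de$ is necessary, whatever $\al$ is. Their main result \cite[Theorem 1.1]{cl} is the following theorem with $\al>\frac{5n-1}{5n-5}\al_0$ in place of $\al\ge\al_0$, and with \eqref{c3} assumed for $j\le\max(4,[\frac n2]+1)$.

\begin{thm}\label{thm}
Let $n\ge2$ and $2\le p,q\le\infty$, and let $\omega$ satisfy \eqref{c1}--\eqref{c3}. Assume that
\[
\frac n2\Big(\frac12-\frac1p\Big)\le\frac1q\le\frac{2n-1}2\Big(\frac12-\frac1p\Big),
\]
that $(n,p,q)\ne(2,\infty,2)$, and that $(p,q)\ne(\frac{2(2n-1)}{2n-3},2)$. Then \eqref{main} holds for every $\al\ge\al_0$.
\end{thm}

This also contains \cite[Theorem 1.2]{cl}, where $\al>\frac{2n-1}{2n-2}\al_0$ is reached under the extra hypothesis $\rho|\omega''|\sim\omega'$. For $\omega(\rho)=\rho^a$ with $a>1$, Schippa \cite{sch} obtained $\al=\al_0$ when $n\ge3$ and $q>2$, and $\al>\al_0$ in the other cases, except on the line $\frac1q=\frac{2n-1}2\de$ when $n=2$. He deduced this from the spherically averaged estimates of Guo \cite{guo} (see also \cite{ghn}), which rest on uniform expansions of $J_\nu(r)$ through the transition region $r\sim\nu$. Schippa also showed that $\al\ge\al_0$ is necessary, and conjectured that $\al_0$ is the sharp exponent for general $\omega$. Theorem \ref{thm} confirms this. We make no claim about the excluded pair $(\frac{2(2n-1)}{2n-3},2)$.

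The idea of the proof is to use Bessel functions only where they are trivial. At unit frequency, we cut the part of $u$ of spherical degree $k$ at the radius $|x|\sim k^2$. Inside this radius we disregard the spherical structure. The ordinary dispersive estimate bounds any solution on a ball of radius $R$ with the loss $R^{\al_0/2}$, and for $R\sim k^2$ this loss is exactly $k^{\al_0}$. Outside this radius the potential in Bessel's equation has integral $O(1)$. Hence the solution is a superposition of free one dimensional waves, uniformly in $k$, and one weighted estimate on the line finishes the proof.

Several ingredients come from \cite{cl}: the reduction by scaling, spherical harmonics and Sobolev embedding; the principle that only times $|t|\lesssim R$ matter on a ball of radius $R$; the observation that the bounds are uniform in $k$ for $|x|\gtrsim k^2$; and the gain between distant annuli on the sharp line. Almost orthogonality is also used on that line in \cite{guo}. What is new is the treatment of $|x|\lesssim k^2$, which makes all large order asymptotics unnecessary. In addition, Schur's test replaces the Lorentz space summation and the bilinear real interpolation of \cite{cl}. No result of \cite{cl,guo,sch} is used. The Keel--Tao theorem enters only when $\al_0=0$, where \eqref{main} is the known estimate of \cite{cox}.

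Section 2 contains the one fact about Bessel functions that we have to prove. Section 3 gives the estimates at unit frequency, and Section 4 the proof of Theorem \ref{thm}. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if both $A\lesssim B$ and $B\lesssim A$. The ball $\{|x|<R\}$ is denoted by $B_R$, and the indicator function of $E$ by $\chi_E$.

\section{An estimate for Bessel functions}

If $Y$ is a spherical harmonic of degree $k$ and $\nu(k)=k+\frac{n-2}2$, then for $z>0$ and $\s\in S^{n-1}$
\begin{equation}\label{hecke}
\int_{S^{n-1}}e^{iz\s\cdot\eta}\,Y(\eta)\,d\eta=(2\pi)^{\frac n2}i^kz^{-\frac{n-2}2}J_{\nu(k)}(z)Y(\s);
\end{equation}
see \cite[Chapter IV]{sw}. For each fixed $\nu\ge0$ the real function $y(z)=\sqrt z\,J_\nu(z)$ satisfies (see \cite{wat})
\begin{equation}\label{ode}
y''+y=\frac{\nu^2-\frac14}{z^2}\,y,\qquad \limsup_{z\to\infty}|y(z)|=\sqrt{2/\pi}.
\end{equation}
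The next lemma is the classical variation of constants argument for this equation.

\begin{lem}\label{bessel}
For $\nu\ge0$ there is a smooth function $a_\nu$ on $(0,\infty)$ with
\[
\sqrt z\,J_\nu(z)=e^{iz}a_\nu(z)+e^{-iz}\,\overline{a_\nu(z)}
\]
such that, whenever $L\ge\nu^2+1$ and $z\ge L/2$,
\[
|a_\nu(z)|\le3,\qquad |a_\nu'(z)|\le3Lz^{-2}.
\]
\end{lem}

\begin{proof}
Put $a=\frac12e^{-iz}(y-iy')$. Then $y=2\operatorname{Re}(e^{iz}a)$ and $a'=-\frac i2e^{-iz}(y''+y)$, so $|a'|\le Lz^{-2}|a|$ by \eqref{ode}. Since $\int_{L/2}^\infty Lz^{-2}dz=2$, Gronwall's inequality gives $|a(z)|\le e^2|a(z')|$ for all $z,z'\ge L/2$. Thus $a$ is bounded there and $a'$ is integrable, so $a$ has a limit $a_\infty$ at infinity. By \eqref{ode}, $2|a_\infty|=\sqrt{2/\pi}$. Letting $z'\to\infty$ we get $|a(z)|\le e^2/\sqrt{2\pi}<3$.
\end{proof}

\section{Estimates at unit frequency}

Let $M=[\frac n2]+1$, so that $M\ge\max(2,\frac n2)$. Let $0<\la\lesssim1$, and let $\varpi$ be a smooth real function on $[\frac12,2]$ with
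\begin{equation}\label{phase}
\varpi'\sim1,\qquad|\varpi''|\gtrsim\la,\qquad|\varpi^{(j)}|\lesssim1\quad(2\le j\le M+1).
\end{equation}
Fix a real $\beta\in C_c^\infty(\frac12,2)$. For $d=1$ and $d=n$ we consider the operators
\[
U_d(t)=e^{-it\varpi(|\nabla|)}\beta(|\nabla|)\quad\text{on }L^2(\R^d).
\]
The implicit constants below depend only on $n$, $\beta$, the exponents, and the constants in \eqref{phase}. In particular they do not depend on $\la$.

The operator $U_d(t)U_d(t')^*$ is uniformly bounded on $L^2$. It is the convolution with $K_d(t-t',\cdot)$, where
\begin{equation}\label{kernel}
K_d(t,x)=(2\pi)^{-d}\int_{S^{d-1}}\int e^{i(\rho x\cdot\eta-t\varpi(\rho))}\beta(\rho)^2\rho^{d-1}\,d\rho\,d\eta
\end{equation}
and $S^0=\{\pm1\}$. We begin with the usual dispersive estimate (cf. \cite{cox}).

\begin{lem}\label{disp}
Let $d\in\{1,n\}$ and $C_0=2/\min\varpi'$. Then
\begin{align}
|K_d(t,x)|&\lesssim|t|^{-M}&&\text{if }|t|\ge C_0|x|,\label{k1}\\
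|K_d(t,x)|&\lesssim\la^{-\frac12}(|t|+|x|)^{-\frac d2}&&\text{for all }t,x.\label{k2}
\end{align}
\end{lem}

\begin{proof}
If $|t|\ge C_0|x|$, the $\rho$-derivative of the phase in \eqref{kernel} has size $\sim|t|$, and $M$ integrations by parts give \eqref{k1}. As $|K_d|\lesssim1$, it remains to prove \eqref{k2} for $|t|<C_0|x|$ and $|x|\ge n^2$. In this case
\[
K_d(t,x)=|x|^{-\frac{d-1}2}\sum_\pm\int e^{i\psi_\pm(\rho)}b_\pm(\rho)\,d\rho,\qquad\psi_\pm(\rho)=\pm|x|\rho-t\varpi(\rho),
\]
with $b_\pm\in C_c^\infty(\frac12,2)$ and $\|b_\pm'\|_1\lesssim1$. This is clear for $d=1$. For $d=n$ it follows from \eqref{hecke} with $k=0$ and Lemma \ref{bessel} with $L=n^2$.

By van der Corput's lemma \cite[p.~334]{st}, each integral is $O(\mu^{-1/2})$ if $|\psi_\pm''|\ge\mu$, and it is $O(\mu^{-1})$ if $\psi_\pm'$ is monotone and $|\psi_\pm'|\ge\mu$. If $|t|\max\varpi'\ge|x|/2$, the first case applies with $\mu\sim\la|x|$. Otherwise the second applies with $\mu=|x|/2$. In both cases the integrals are $O((\la|x|)^{-1/2})$.
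\end{proof}

\subsection{Estimate on a ball}

\begin{prop}\label{ball}
Let $d\in\{1,n\}$, $2\le p,q<\infty$ and $d\de<2/q$. Then for $R\ge1$
\[
\|U_d(t)f\|_{L^q_tL^p(B_R)}\lesssim\la^{-\frac\de2}R^{\frac1q-\frac{d\de}2}\|f\|_2 .
\]
\end{prop}

\begin{proof}
Let $A(t)g=\chi_{B_R}\big(K_d(t,\cdot)*(\chi_{B_R}g)\big)$ and $m(t)=\|A(t)\|_{L^{p'}\to L^p}$. By the $TT^*$ argument and Young's inequality in $t$, it suffices to show that
\begin{equation}\label{young}
\|m\|_{L^{q/2}(\R)}\lesssim\la^{-\de}R^{\frac2q-d\de}.
\end{equation}
Interpolating \eqref{k2} with the $L^2$ bound, we have $m(t)\lesssim\la^{-\de}|t|^{-d\de}$. Since $d\de<2/q$, this takes care of $|t|\le2C_0R$.

Let $|t|>2C_0R$. By \eqref{k1},
\[
\|A(t)\|_{L^1\to L^\infty}\lesssim|t|^{-M}\lesssim R^{-\frac d2}(R/t)^2.
\]
If $g,h\in L^2$ are supported in $B_R$, then
\[
\langle A(t)g,h\rangle=(2\pi)^{-d}\int_{S^{d-1}}\int e^{-it\varpi(\rho)}\,\widehat g(\rho\eta)\,\overline{\widehat h(\rho\eta)}\,\beta(\rho)^2\rho^{d-1}\,d\rho\,d\eta .
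\]
We integrate by parts twice in $\rho$ and use $\|\nabla^j\widehat g\|_2\lesssim R^j\|g\|_2$, and the same for $h$. This gives $\|A(t)\|_{L^2\to L^2}\lesssim(R/t)^2$. By interpolation $m(t)\lesssim R^{-d\de}(R/t)^2$, and \eqref{young} follows.
\end{proof}

\subsection{Estimates outside a ball}
We first treat the line, where the space variable is called $r$. All norms in $r$ are taken with respect to $dr$.

\begin{prop}\label{line}
Let $2<p<\infty$, $2\le q<\infty$ and $\gamma=\frac1q-\frac\de2>0$. Suppose that $b>\gamma$, or that $b=\gamma$ and $q>2$. Then for $L\ge1$
\[
\|r^{-b}U_1(t)f\|_{L^q_tL^p_r(L,\infty)}\lesssim\la^{-\frac\de2}L^{\gamma-b}\|f\|_2 .
\]
\end{prop}

\begin{proof}
Let $R,R'$ run over $L,2L,4L,\dots$, and put $T_Rf=\chi_{[R,2R)}U_1(t)f$. By Proposition \ref{ball},
\begin{equation}\label{single}
\|T_R\|_{L^2\to\rmix qp}\lesssim\la^{-\frac\de2}R^{\frac1q-\frac\de2}.
\end{equation}
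If $b>\gamma$, we multiply by $R^{-b}$ and sum the geometric series.

Now let $b=\gamma$ and $q>2$, so that $\epsilon=\de(\frac12-\frac1q)>0$. We claim that for $R\ge R'$
\begin{equation}\label{gain}
\|T_RT_{R'}^*\|_{\rmix{q'}{p'}\to\rmix qp}\lesssim\la^{-\de}(RR')^\gamma(R'/R)^\epsilon .
\end{equation}
For $R\le2R'$ this follows from \eqref{single}. For $R\ge4R'$ the two intervals are at distance at least $R/2$, so by \eqref{k2} the kernel of $T_RT_{R'}^*$ is $O((\la R)^{-1/2})$. Interpolating with the $L^2$ bound at each pair of times, we get
\[
\|T_RT_{R'}^*\|_{\rmix1{p'}\to\rmix\infty p}\lesssim(\la R)^{-\de}=\la^{-\de}(RR')^{-\frac\de2}(R'/R)^{\frac\de2}.
\]
On the other hand, \eqref{single} also holds with $q=2$, and so
\[
\|T_RT_{R'}^*\|_{\rmix2{p'}\to\rmix2p}\lesssim\la^{-\de}(RR')^{\frac12-\frac\de2}.
\]
The Riesz--Thorin theorem for mixed norms \cite{bp}, with weights $1-\frac2q$ and $\frac2q$, gives \eqref{gain}.

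Given $G$, put $G_R=\chi_{[R,2R)}G$ and $c_R=\|G_R\|_{\rmix{q'}{p'}}$. Since $p',q'\le2$, Minkowski's inequality gives $\sum c_R^2\le\|G\|_{\rmix{q'}{p'}}^2$. By \eqref{gain} and Schur's test,
\[
\Big\|\sum_RR^{-\gamma}T_R^*G\Big\|_2^2\lesssim\la^{-\de}\sum_{R\ge R'}(R'/R)^\epsilon c_Rc_{R'}\lesssim\la^{-\de}\|G\|_{\rmix{q'}{p'}}^2 .
\]
This is the dual form of the assertion.
\end{proof}

We transfer this bound to the operators
\[
\mathcal T^\nu h(t,r)=\int e^{-it\varpi(\rho)}\sqrt{r\rho}\,J_\nu(r\rho)\,\beta(\rho)h(\rho)\,d\rho .
\]

\begin{prop}\label{far}
Let $p,q,\gamma,b$ be as in Proposition \ref{line}. Then for $\nu\ge0$ and $L\ge\nu^2+1$, with a constant independent of $\nu$ and $L$,
\[
\|r^{-b}\mathcal T^\nu h\|_{L^q_tL^p_r(L,\infty)}\lesssim\la^{-\frac\de2}L^{\gamma-b}\|h\|_2 .
\]
\end{prop}

\begin{proof}
We may assume that $h$ is supported in $[\frac12,2]$. The functions
\[
V_\pm h(t,r)=\int e^{i(\pm r\rho-t\varpi(\rho))}\beta(\rho)h(\rho)\,d\rho
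\]
equal $2\pi U_1(t)f_\pm(r)$ with $\widehat{f_\pm}(\xi)=h(\pm\xi)$, so Proposition \ref{line} applies to them. Put $a_+=a_\nu$ and $a_-=\overline{a_\nu}$. Since
$a_\pm(r\rho)=a_\pm(L\rho)+\int_L^r\rho\,a_\pm'(\tau\rho)\,d\tau$, we have for $r\ge L$
\[
|\mathcal T^\nu h|\le\sum_\pm\Big(\big|V_\pm[a_\pm(L\rho)h]\big|+\int_L^\infty\big|V_\pm[\rho\,a_\pm'(\tau\rho)h]\big|\,d\tau\Big).
\]
By Lemma \ref{bessel}, $\|a_\pm(L\rho)h\|_2\lesssim\|h\|_2$ and $\|\rho\,a_\pm'(\tau\rho)h\|_2\lesssim L\tau^{-2}\|h\|_2$. As $\int_L^\infty L\tau^{-2}d\tau=1$, Minkowski's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Under the hypotheses of the theorem, $p<\infty$ and $\al_0\ge0$. Since $D_\s\ge1$, we only need to treat $\al=\al_0$. By density we may assume that $\varphi\in L^2$ and that $\widehat\varphi$ has compact support in $\R^n\setminus\{0\}$. Recall that $D_\s$ commutes with dilations, with radial multipliers and with the Fourier transform.

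\subsection{Frequency localization}
It is enough to prove that, under \eqref{phase},
\begin{equation}\label{unit}
\|U_n(t)f\|_{\mix qp}\lesssim\la^{-\frac\de2}\|D_\s^{\al_0}f\|_2 .
\end{equation}
To see this, choose $\beta$ with $\sum_{N\in2^{\mathbb Z}}\beta(\rho/N)^2=1$ for $\rho>0$, and let $P_N=\beta(|\nabla|/N)$. By \eqref{c1}--\eqref{c3},
\[
\varpi(\rho)=\frac{\omega(N\rho)}{N\omega'(N)}\quad\text{and}\quad\la=\frac{N|\omega''(N)|}{\omega'(N)}
\]
satisfy \eqref{phase} uniformly in $N$. With $f=(P_N\varphi)(\cdot/N)$ we have
\[
P_N^2u(t,x)=\big(U_n(N\omega'(N)t)f\big)(Nx).
\]
Hence \eqref{unit}, \eqref{exps} and \eqref{c2} give
\[
\|P_N^2u\|_{\mix qp}\lesssim(N\omega'(N))^{-\frac1q}N^{n\de}\la^{-\frac\de2}\|D_\s^{\al_0}P_N\varphi\|_2\sim\|P_N\mathcal D_\omega^{s_1,s_2}\varphi\|_{\dot H^s_rH^{\al_0}_\s}.
\]
Since $2\le p<\infty$ and $q\ge2$, the Littlewood--Paley and Minkowski inequalities yield $\|u\|_{\mix qp}^2\lesssim\sum_N\|P_N^2u\|_{\mix qp}^2$, and \eqref{main} follows.

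\subsection{Proof of \eqref{unit} for $\al_0=0$}
By \eqref{k2}, the operators $W(t)=U_n(\la^{-1/n}t)$ satisfy
\[
\|W(t)\|_{L^2\to L^2}\lesssim1,\qquad\|W(t)W(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-\frac n2}.
\]
By \cite[Theorem 1.2]{kt}, these two bounds imply $\|W(t)f\|_{\mix qp}\lesssim\|f\|_2$ whenever $p,q\ge2$, $\frac2q+\frac np=\frac n2$ and $(n,p,q)\ne(2,\infty,2)$. Undoing the change of time produces the factor $\la^{-1/(nq)}=\la^{-\de/2}$.

\subsection{Proof of \eqref{unit} for $\al_0>0$}
Now $q<\infty$, $p>2$ and $n\de<2/q$. Let $\{Y_k^l\}_l$ be an orthonormal basis of the spherical harmonics of degree $k$. Write $f=\sum_{k\ge0}f_k$ with
\[
\widehat{f_k}(\rho\s)=\rho^{-\frac{n-1}2}\sum_lh_k^l(\rho)Y_k^l(\s).
\]
By Fatou's lemma we may assume that the sum over $k$ is finite. Let $R_k$ be the power of two in $[(k+n)^2,2(k+n)^2)$. The eigenvalue of $D_\s^2$ in degree $k$ is $1+k(k+n-2)\sim R_k$, so
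\begin{equation}\label{norm}
\|D_\s^{\al_0}f\|_2^2\sim\sum_kR_k^{\al_0}\|f_k\|_2^2\sim\sum_{k,l}R_k^{\al_0}\|h_k^l\|_2^2 .
\end{equation}
We split $U_n(t)f=u_{\rm in}+u_{\rm out}$, where
\[
u_{\rm in}=\sum_k\chi_{\{|x|<R_k\}}U_n(t)f_k,\qquad u_{\rm out}=\sum_k\chi_{\{|x|\ge R_k\}}U_n(t)f_k .
\]

\subsubsection{The inner part}
Partition $\R^n$ into $A_1=B_1$ and $A_R=B_R\setminus B_{R/2}$, $R=2,4,8,\dots$. On $A_R$ the function $u_{\rm in}$ coincides with the free solution $U_n(t)\sum_{k:R_k\ge R}f_k$. Using first $p,q\ge2$, and then Proposition \ref{ball} with $d=n$ and the orthogonality of the $f_k$, we obtain
\begin{align*}
\|u_{\rm in}\|_{\mix qp}^2&\le\sum_R\|u_{\rm in}\|_{L^q_tL^p(A_R)}^2\\
&\lesssim\la^{-\de}\sum_RR^{\al_0}\sum_{k:R_k\ge R}\|f_k\|_2^2\lesssim\la^{-\de}\sum_kR_k^{\al_0}\|f_k\|_2^2 .
\end{align*}
The last step uses $\al_0>0$.

\subsubsection{The outer part}
By \eqref{hecke},
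\[
u_{\rm out}(t,r\s)=(2\pi)^{-\frac n2}r^{-\frac{n-1}2}\sum_{k,l}i^k\chi_{\{r\ge R_k\}}\,\mathcal T^{\nu(k)}h_k^l(t,r)\,Y_k^l(\s).
\]
Put $b=(n-1)\de$. The Sobolev inequality $\|g\|_{L^p(S^{n-1})}\lesssim\|D_\s^bg\|_{L^2(S^{n-1})}$, which holds for $2\le p<\infty$ (see \cite{bec}), gives
\[
r^{\frac{n-1}p}\|u_{\rm out}(t,r\,\cdot)\|_{L^p(S^{n-1})}\lesssim\Big(\sum_{k,l}R_k^b\,\chi_{\{r\ge R_k\}}\big|r^{-b}\mathcal T^{\nu(k)}h_k^l(t,r)\big|^2\Big)^{\frac12}.
\]
We have $\gamma=\frac1q-\frac\de2>0$, and the hypothesis $\frac1q\le\frac{2n-1}2\de$ says that $b\ge\gamma$. The case $b=\gamma$, $q=2$ is precisely the excluded pair. So Proposition \ref{far} applies with $L=R_k\ge\nu(k)^2+1$. Taking the $\rmix qp$ norm and using Minkowski's inequality, we get
\begin{align*}
\|u_{\rm out}\|_{\mix qp}^2&\lesssim\sum_{k,l}R_k^b\,\|r^{-b}\mathcal T^{\nu(k)}h_k^l\|_{L^q_tL^p_r(R_k,\infty)}^2\\
&\lesssim\la^{-\de}\sum_{k,l}R_k^{2\gamma-b}\|h_k^l\|_2^2 .
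\end{align*}
Finally, $2\gamma-b=\frac2q-n\de=\al_0$. In view of \eqref{norm}, the bounds for the two parts prove \eqref{unit}, and hence Theorem \ref{thm}. \qed

\subsection{Remark on the sharpness of $\al_0$}
Schippa's Knapp type example \cite{sch} applies to every $\omega$ considered here. Let $\widehat\varphi(\xi)=\psi(K(\xi-e_1))$, where $K$ is large and $\psi\in C_c^\infty(B_1)$ is nonnegative and nonzero. For a small $c>0$ we have $|u|\gtrsim K^{-n}$ on the set where $|t|\le cK^2$ and $|x-t\omega'(1)e_1|\le cK$. Hence $\|u\|_{\mix qp}\gtrsim K^{\al_0-n/2}$. The right side of \eqref{main} is comparable to $\|D_\s^\al\widehat\varphi\|_2$. This is $O(K^{\al-n/2})$ for even integers $\al\ge0$ by differentiation, and then for all $\al\ge0$ by interpolation. So \eqref{main} fails for $0\le\al<\al_0$.

\end{document}
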